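\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ini}{in}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bi}{\mathbf i}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\cF}{\mathcal F}
\newcommand{\tC}{\widetilde{\mathcal C}}
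\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}

\title{Real simple modules over arbitrary quiver Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a quiver Hecke algebra of any symmetrizable type, with any parameters and over any field. We prove that if a simple $R$-module $L$ has a simple convolution square, then all its convolution powers are simple, and its convolution with any simple module has a simple head and a simple socle. These properties were known under the additional hypothesis that $L$ admits an affinization. We deduce that the characters of real simple modules depend only on the Cartan datum, and that in symmetric type they belong to the dual canonical basis. The proof uses no spectral parameter. It combines a study of the edges of a Newton polytope of $L$ with Lusztig's Frobenius splitting.
\end{abstract}

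\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
A quiver Hecke algebra $R$ \cite{KL1,KL2,Rou} depends on a symmetrizable Cartan datum, a field $\mathbf k$, and polynomials $Q_{i,j}(u,v)$ called its parameters. A simple $R$-module $L$ is \emph{real} if $L\circ L$ is simple. Kang, Kashiwara, Kim and Oh \cite{KKKO15} treated the case where each $Q_{i,j}$ is a polynomial in $u-v$. They proved that the convolution of a real simple module with any simple module has a simple head and socle, and that all powers of a real simple module are simple. This theorem is the basis of the monoidal categorification of cluster algebras in \cite{KKKO18}. Its proof deforms $L$ by adding a spectral parameter to all the dots $x_k$.

That deformation is unavailable when the Cartan matrix is not symmetric. It is also unavailable for the algebras of type $A_N^{(1)}$ with parameter $t\ne1$ studied by Murata \cite{Mu2}. Kashiwara and Park \cite{KP} extended the theorem to real modules admitting a suitable flat deformation, called an affinization. A simple module need not have one. For example, in type $A_3^{(1)}$ with $t\neq 1$, the dots on the strands coloured $0,1,2,3$ in a deformation of the module $L_2^e(\delta)$ of \cite{Mu2} must satisfy $x_{(0)}=x_{(1)}=x_{(2)}=x_{(3)}=tx_{(0)}$, so they vanish. Whether every real simple module has an affinization is an open problem. For this reason the theory is stated for modules that are both real and affinizable; see \cite{KKOP23}, \cite[Subsection 5.5]{Mu2} and \cite{LP}. To our knowledge, it was not known in general that a simple square forces a simple cube.

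A second question comes from \cite{Mu1,Mu2}. In type $A_N^{(1)}$ the strata attached to real roots do not depend on $t$ or on the characteristic. The imaginary strata depend on both, through the Iwahori--Hecke algebra. One may ask whether this is an instance of a principle valid for all simple modules in all types.

In this paper we remove the affinization hypothesis from the basic theorem, and we show that no real simple module depends on the parameters or the field.

\subsection{Main results}
We make no assumption on the Cartan datum, the parameters or the field.

\begin{theorem}[Subsection \ref{sub:heads}]\label{thm:main}
Let $L$ be a real simple $R$-module and $Y$ a simple $R$-module.
\begin{enumerate}
\item The module $L^{\circ n}$ is simple for every $n\geq1$.
\item The heads and socles of $L\circ Y$ and $Y\circ L$ are simple and occur with multiplicity one. Up to shift, the head of either product is the socle of the other. The graded spaces $\Hom_R(L\circ Y,Y\circ L)$ and $\Hom_R(Y\circ L,L\circ Y)$ are one-dimensional.
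\item Let $\Lambda(L,Y)$ be the degree of a nonzero homomorphism $L\circ Y\to Y\circ L$. Then $\Lambda(L,Z)=\Lambda(L,Y)$ for the head $Z$ of $L\circ Y$, and $\Lambda(L,Z')<\Lambda(L,Y)$ for every other composition factor $Z'$.
\end{enumerate}
\end{theorem}

Let $\chi(X)\in U_q^-(\mathfrak g)$ denote the character of a module $X$, as in \cite[Subsection 2.4]{Mu2}.

\begin{theorem}[Subsection \ref{sub:indep}]\label{thm:indep}
The set of characters $\chi(L)$ of self-dual real simple modules depends only on the Cartan datum. If the Cartan matrix is symmetric, it is the set of dual canonical basis elements whose square lies in that basis up to a power of $q$.
\end{theorem}

In particular, in type $A_N^{(1)}$ every real simple module has a dual canonical character, for every $t$ and in every characteristic.

\subsection{Edges of Newton polytopes}
Fix a word $\bi=(i_1,\dots,i_r)$. The vectors $\bm$ such that $i_1^{m_1}\cdots i_r^{m_r}$ occurs in a module $X$ span a polytope $P(X)\subset\mathbb R^r$. The space $\mathbb R^r$ carries a skew form $\omega$, and each edge of the polytope of a simple module has a left end and a right end. The central result is the following.

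\begin{theorem}[Theorem \ref{thm:edge}]\label{thm:introedge}
If $L$ is real, then $\omega(\ba,\bb)>0$ for every edge of $P(L)$ with left end $\ba$ and right end $\bb$.
\end{theorem}

The proof has three steps. Suppose that an edge has $\omega(\ba,\bb)\le0$.
\begin{enumerate}
\item A degree estimate shows that a high power of $L$ splits into several composition factors along this edge (Section \ref{sec:newton}).
\item A Frobenius splitting brings this information from a high power down to the square. It produces a simple module $Z$ whose polytope touches the doubled edge exactly at its midpoint $\ba+\bb$ (Section \ref{sec:frob} and Subsection \ref{sub:edges}).
\item Any such $Z$ is a composition factor of $L\circ L$ (Section \ref{sec:mid}).
\end{enumerate}
Theorems \ref{thm:main} and \ref{thm:indep} follow by applying Theorem \ref{thm:introedge} to $L$ and to its dual in a rigid localization.

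For example, take type $A_1^{(1)}$, $\bi=(0,1,0,1)$ and the one-dimensional module $L_1^e(\delta)$ of \cite{Mu2}. Its polytope is a triangle. The edge from $(1,1,0,0)$ to $(0,0,1,1)$ has $\omega=0$, and $Z$ is the one-dimensional module with word $0101$.

\subsection{Earlier work and what remains open}
The character attached to a word is Feigin's homomorphism; see \cite{Ber}. Proposition \ref{prop:vertex} is an analogue of the valuative independence of theta functions proved by Cheung, Magee, Mandel and Muller \cite{CMMM}. Our proof of it, by factoring diagrams, is in the spirit of the triangular decompositions in \cite{KTWWY}. Proposition \ref{prop:mid} is modelled on the description of tensor products by highest and lowest weight vectors in \cite{PRV}. The formula \eqref{eq:Lambda} for $\Lambda(L,Y)$ has precedents for cluster monomials in \cite{KK,Cao}. For quantum affine algebras, where spectral parameters always exist, see \cite{Her,KKKO15}.

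Beyond the basic theory of quiver Hecke algebras, we use Lusztig's Frobenius splitting \cite{Lu} and the rigid localization of Kashiwara, Kim, Oh and Park \cite{KKOP21,KKOP23}. We do not construct affinizations, and we leave their existence for real modules open.

\section{Preliminaries}

\subsection{Notations and conventions}
Modules are graded and finite-dimensional, and $q$ is the grading shift. Composition factors are counted with multiplicity and up to shift. Inequalities between polynomials or series are coefficientwise. For a polytope $P$ and a linear form $\theta$, we write $P^\theta$ for the face on which $\theta$ is maximal.

\subsection{Quiver Hecke algebras}
Let $\alpha_i$ $(i\in I)$ be the simple roots, with $(\alpha_i,\alpha_i)\in2\ZZ_{>0}$. The algebra $R(\beta)$ is generated by idempotents $e(\nu)$, dots $x_k$ and crossings $\tau_k$, with the usual relations \cite{KL2,Rou}, \cite[Subsection 2.3]{Mu2}. We write $R$ for any of the algebras $R(\beta)$. We use the following standard facts \cite{KL1,KL2,LV}.

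Simple modules are absolutely simple and self-dual up to shift. Up to shift, the dual of $X\circ Y$ is the convolution of the duals in the opposite order. Reversing the order of the strands, with a sign on the crossings, is an automorphism of $R(\beta)$ and also reverses convolution. The Grothendieck group of graded projective modules is Lusztig's integral form of $U_q^-(\mathfrak g)$, and that of finite-dimensional modules is its graded dual.

The elements $\tau_wx_1^{n_1}x_2^{n_2}\cdots e(\nu)$ form a basis of $R(\beta)$. Those with $\ell(w)\le l$ span a subspace $\cF_l$, and this is an algebra filtration. In the associated graded algebra, the dots pass through crossings without correction terms. The classes $\sigma_w$ of the $\tau_w$ satisfy
\[
\sigma_w\sigma_{w'}=\begin{cases}\sigma_{ww'}&\text{if }\ell(ww')=\ell(w)+\ell(w'),\\0&\text{otherwise.}\end{cases}
\]
Let $\mathsf N$ be the algebra spanned by the $\sigma_we(\nu)$.

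Every nonzero space $e(\nu)X$ contains a nonzero homogeneous vector $u$ killed by all dots. For such a vector, $\cF_lu$ is spanned by the $\tau_wu$ with $\ell(w)\le l$, and $x_k\cF_lu\subset\cF_{l-1}u$. The associated graded space $\gr(Ru)$ is an $\mathsf N$-module generated by the class $\bar u$.

\subsection{Characters along a word}
Fix $\bi=(i_1,\dots,i_r)\in I^r$. For $\bm\in\ZZ_{\geq0}^r$ put
\[
\wt\bm=\sum_km_k\alpha_{i_k},\qquad e(\bm)=e(i_1^{m_1},\dots,i_r^{m_r}),\qquad[\bm]!=\prod_k[m_k]_{i_k}!.
\]
The group of $m_k$ letters $i_k$ is the $k$-th \emph{block}. The space $e(\bm)X$ is a module over the product of nil-Hecke algebras $H_{\bm}=\bigotimes_kR(m_k\alpha_{i_k})$. Up to shift, the only simple $H_{\bm}$-module is $\bigotimes_kL(i_k^{m_k})$, of graded dimension $[\bm]!$. Define $X(\bm)\in\ZZ_{\geq0}[q,q^{-1}]$ and $\ch X\in\ZZ[z_1,\dots,z_r]$ by
\[
\dim_qe(\bm)X=[\bm]!\,X(\bm),\qquad\ch X=\sum_{\bm}X(\bm)|_{q=1}\,z^{\bm}.
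\]
We call $\bm$ an \emph{exponent} of $X$ if $X(\bm)\neq0$, and we call $X$ \emph{visible} if it has an exponent. The \emph{Newton polytope} $P(X)$ is the convex hull of the exponents.

Define bilinear forms on $\mathbb R^r$ by
\[
\omega(\bc,\bc')=\sum_{k<l}(\alpha_{i_k},\alpha_{i_l})(c_kc'_l-c_lc'_k),\qquad\lambda(\bc,\bc')=\frac{\omega(\bc,\bc')-(\wt\bc,\wt\bc')}2.
\]
The shuffle formula for convolution products gives
\begin{equation}\label{eq:shuffle}
(X\circ Y)(\bm)=\sum_{\bc+\bc'=\bm}q^{\lambda(\bc,\bc')}X(\bc)Y(\bc').
\end{equation}
Thus $\ch$ is multiplicative and $P(X\circ Y)=P(X)+P(Y)$.

\subsection{Frobenius splitting}
For a prime $p$, let $\phi$ be the linear endomorphism of $\FF_p[z_1,\dots,z_r]$ which sends $z^{p\bm}$ to $z^{\bm}$ and kills all other monomials.

\begin{proposition}\label{prop:frob}
For all sufficiently large primes $p$, the $\FF_p$-span of the polynomials $\ch X$ is stable under $\phi$.
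\end{proposition}

\begin{proof}
Let $U_{\FF_p}$ be Lusztig's integral form specialized at $q=1$ over $\FF_p$. By the categorification theorem, the span in question consists of the polynomials
\[
\sum_{\bm}\xi\bigl(f_{i_1}^{(m_1)}\cdots f_{i_r}^{(m_r)}\bigr)z^{\bm},
\]
where $\xi$ runs over the graded dual of $U_{\FF_p}$. For large $p$ there is an algebra endomorphism $\mathrm{Fr}'$ of $U_{\FF_p}$ with $f_i^{(n)}\mapsto f_i^{(pn)}$, by \cite[Theorem 35.1.8]{Lu} with $l=p$. The exclusion of odd cycles in \cite[35.1.2]{Lu} is not needed for odd $l$. It serves only to present the source algebra by Serre relations, which for odd $l$ is the Gabber--Kac theorem \cite{GK}; see also \cite[35.5.2]{Lu}. The map $\phi$ corresponds to $\xi\mapsto\xi\circ\mathrm{Fr}'$.
\end{proof}

\section{Newton polytopes}\label{sec:newton}

\subsection{Moving strands}
We write $w\colon\bm\to\bn$ if the permutation $w$ carries the word of $e(\bm)$ to the word of $e(\bn)$. Each strand of $w$ then has a source block $s$ and a target block $s'$. It \emph{moves right} if $s'>s$ and \emph{moves left} if $s'<s$. Put $\rho(\bm)=\sum_kkm_k$, so that moving a strand right increases $\rho$.

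\begin{lemma}\label{lem:factor}
Let $w\colon\bm\to\bn$. There are $w^+\colon\bm\to\bm^+$ and $w^-\colon\bm\to\bm^-$ which send each strand to the block $\max(s,s')$ and $\min(s,s')$ respectively, such that
\[
\bm^++\bm^-=\bm+\bn,\qquad\sigma_w\in\mathsf N\sigma_{w^+}\cap\mathsf N\sigma_{w^-}.
\]
\end{lemma}

\begin{proof}
Within each intermediate block, order the strands by their source positions. The first identity is clear. Suppose that two strands are in the same order at the source and at the target. Then their values of $\max(s,s')$ are weakly in that order, and so are their values of $\min(s,s')$. Hence they do not cross in $w^\pm$. So no two strands cross twice in $w=(w(w^\pm)^{-1})w^\pm$, and the lengths add.
\end{proof}

\begin{lemma}\label{lem:left}
Let $X$ be visible and let $\theta$ be a linear form. Let $\ba$ be an exponent in $P(X)^\theta$ with $\rho(\ba)$ minimal. Suppose that $w\colon\ba\to\bc$ moves some strand left and that $\theta(\bc)\geq\theta(\ba)$. Then
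\[
\tau_we(\ba)\in\Ann(X)+\cF_{\ell(w)-1}.
\]
The same holds with ``minimal'' and ``left'' replaced by ``maximal'' and ``right''.
\end{lemma}

\begin{proof}
Lemma \ref{lem:factor} gives $\theta(\ba^+)+\theta(\ba^-)\geq2\theta(\ba)$, and we have $\rho(\ba^-)<\rho(\ba)$. If $\theta(\ba^+)>\theta(\ba)$, then $e(\ba^+)X=0$. Otherwise $\theta(\ba^-)\geq\theta(\ba)$, and then $e(\ba^-)X=0$. Modulo $\cF_{\ell(w)-1}$, the element $\tau_we(\ba)$ factors through each of these idempotents. The second case is symmetric.
\end{proof}

\subsection{Extremal exponents}

\begin{proposition}\label{prop:vertex}
Let $X$ be a visible simple module and let $\theta$ be a linear form.
\begin{enumerate}
\item The form $\rho$ attains its minimum and its maximum on $P(X)^\theta$ at unique points, which we call the \emph{left end} and the \emph{right end} of the face. Every vertex of $P(X)$ has coefficient $1$ in $\ch X$.
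\item Up to shift, $X$ is determined by $\theta$ and the left end of $P(X)^\theta$. It is also determined by $\theta$ and the right end.
\item Consider a linear combination, over any field and with nonzero coefficients, of the polynomials $\ch X$ for distinct visible simple modules $X$. Its Newton polytope is the convex hull of the $P(X)$. The same holds for combinations of the $\sum_{\bm}X(\bm)z^{\bm}$ over $\mathbb Q(q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\ba$ be as in Lemma \ref{lem:left}. For the moment assume only that $X$ is generated by a vector $u\in e(\ba)X$ killed by the dots. Let $\bc$ be an exponent on the face. By that lemma and induction on length, $e(\bc)X$ is spanned by the $\tau_wu$ such that $w$ moves no strand left. Hence $\rho(\bc)>\rho(\ba)$ unless $\bc=\ba$. If $\bc=\ba$, such a $w$ preserves every block, so $\dim e(\ba)X\le\prod_ka_k!$. Therefore $e(\ba)X$ is a simple $H_{\ba}$-module. The right end is treated in the same way. Every vertex is a face, so (1) follows.

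Suppose that $X$ and $X'$ have the same left end $\ba$. Shift them so that the corresponding vectors $u,u'$ have the same degree. The previous paragraph applies to $R(u,u')\subset X\oplus X'$ and shows that this submodule is proper. It projects onto both summands, so $X\simeq X'$. This proves (2).

By (2), a vertex of the convex hull in (3) is an exponent of exactly one of the modules. By (1) it does not cancel.
\end{proof}

We write $\ba_X$ and $\bb_X$ for the left and right ends of $P(X)$ itself, that is, for $\theta=0$.

\begin{corollary}\label{cor:degree}
Let $X,Y$ be visible simple modules such that $X\circ Y$ has exactly one visible composition factor. Then $\omega(\bx,\bv)$ takes the same value for all vertices $\bx$ of $P(X)$ and $\bv$ of $P(Y)$ whose sum is a vertex of $P(X)+P(Y)$.
\end{corollary}

\begin{proof}
A self-dual simple module $X$ has $X(\bx)=1$ at each vertex. Take $X$ and $Y$ self-dual. Then $(X\circ Y)(\bx+\bv)=q^{\lambda(\bx,\bv)}$ by \eqref{eq:shuffle}. All these powers of $q$ agree, because the visible factor is self-dual up to shift.
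\end{proof}

\subsection{High powers along an edge}

\begin{proposition}\label{prop:powers}
Let $Y$ be a simple module. Suppose that $P(Y)^\theta$ is a segment with left end $\ba$ and right end $\bb\neq\ba$, and that $\omega(\ba,\bb)\le0$. For all large $N$, the module $Y^{\circ N}$ has a composition factor whose polytope meets $[N\ba,N\bb]$ but does not contain $N\ba$.
\end{proposition}

\begin{proof}
Take $Y$ self-dual. Let $\ba+\bd$ be the exponent of $Y$ on $(\ba,\bb]$ nearest to $\ba$. Put $\mu=\omega(\ba,\bd)\le0$ and $\bc=N\ba+\bd$. Let $T$ be the unique composition factor of $Y^{\circ N}$ with exponent $N\ba$, shifted so that $T(N\ba)=1$. If the assertion fails for $N$, then no other factor has exponent $\bc$. In that case \eqref{eq:shuffle} gives
\begin{equation}\label{eq:lower}
T(\bc)=Y(\ba+\bd)\sum_{s=1}^Nq^{(2s-N-1)\mu/2}.
\end{equation}
We show that there is a Laurent series $B$ in $q^{1/2}$, independent of $N$, such that
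\begin{equation}\label{eq:upper}
T(\bc)\le q^{-N\mu/2}B.
\end{equation}
This contradicts \eqref{eq:lower} for large $N$. If $\mu<0$, compare the lowest degrees. If $\mu=0$, compare the sizes of the coefficients.

The module $T$ is a quotient of $M=L(i_1^{Na_1})\circ\cdots\circ L(i_r^{Na_r})$. The Mackey filtration of the $H_{\bc}$-module $e(\bc)M$ has one layer for each minimal double coset representative $w\colon N\ba\to\bc$. We order the layers by the length of $w$. By Lemma \ref{lem:left}, if $w$ moves a strand left, then its layer contributes nothing to the induced filtration of $e(\bc)T$.

Each remaining layer is described by the numbers $n_{kl}$ of strands moved from block $k$ to block $l>k$. Let $\be_k$ be the standard basis vectors, and put
\[
\bd_k=\sum_{l>k}n_{kl}(\be_l-\be_k),\qquad s_k=\sum_{l>k}n_{kl},\qquad\pi_k=Na_k\be_k+\bd_k.
\]
Then $\wt\bd_k=0$ and $\sum_k\bd_k=\bd$. At most $\rho(\bd)$ strands move, so the families $(n_{kl})$ lie in a finite set independent of $N$. By \eqref{eq:shuffle}, the contribution of such a layer to $M(\bc)$ is
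\begin{equation}\label{eq:layer}
q^{\sum_{k<k'}\lambda(\pi_k,\pi_{k'})}\prod_k\frac{[Na_k]_{i_k}!}{[\pi_k]!}.
\end{equation}

For $k<k'$ we have $\lambda(\be_k,\be_{k'})=0$ and $\lambda(\be_k,\bd_{k'})=0$. Also $\omega(\be_{k'},\bd_k)$ is $0$ for $k'<k$, and is $s_k(\alpha_{i_k},\alpha_{i_k})$ for $k'=k$. Hence, up to a constant independent of $N$, the exponent of $q$ in \eqref{eq:layer} is
\[
-\frac N2\sum_{k<k'}a_{k'}\omega(\be_{k'},\bd_k)=-\frac{N\mu}2+\frac N2\sum_ka_ks_k(\alpha_{i_k},\alpha_{i_k}).
\]
Up to such a constant, the $k$-th multinomial coefficient has lowest degree $-Na_ks_k(\alpha_{i_k},\alpha_{i_k})/2$. After division by its lowest term, it is bounded by
\[
\prod_{l>k}\prod_{j=1}^{n_{kl}}\bigl(1-q^{j(\alpha_{i_k},\alpha_{i_k})}\bigr)^{-1}.
\]
Summing over the finitely many families gives \eqref{eq:upper}.
\end{proof}

\section{Midpoints}\label{sec:mid}

\begin{proposition}\label{prop:mid}
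Let $U,V$ be visible simple modules and let $\theta$ be a linear form. Let $\ba$ be the left end of $P(U)^\theta$, let $\bb$ be the right end of $P(V)^\theta$, and put $\bm=\ba+\bb$.
\begin{enumerate}
\item If $\theta(\bn)\geq\theta(\bm)$, then $e(\bn)(U\circ V)\subset R\,e(\bm)(U\circ V)$.
\item If $Z$ is a simple module with $P(Z)^\theta=\{\bm\}$, then $Z$ is a composition factor of $U\circ V$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose nonzero homogeneous $u\in e(\ba)U$ and $v\in e(\bb)V$ killed by the dots. The vector $v_0=u\boxtimes v$ generates $X=U\circ V$ and is killed by the dots. For the filtration $\cF_lv_0$, the basis theorem gives
\begin{equation}\label{eq:gr}
\gr X=\bigoplus_y\sigma_y(\gr U\otimes\gr V),
\end{equation}
where $y$ runs over the shuffles of the strands of $U$ with those of $V$.

Let $y_0$ be the shuffle which merges the $k$-th blocks of $\ba$ and $\bb$ for every $k$, putting the $U$-strands first in each block. Put $v_1=\tau_{y_0}v_0\in e(\bm)X$ and $\bar v_1=\sigma_{y_0}\bar v_0$. Through $y_0$, every strand of $\bm$ is labelled as a $U$-strand or a $V$-strand.

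\smallskip\noindent\emph{Step 1: good permutations.}
For $w\colon\bm\to\bn$, write uniquely
\[
wy_0=y\,(w_U\times w_V),\qquad w_U\colon\ba\to\bc,\quad w_V\colon\bb\to\bc',\quad\bc+\bc'=\bn,
\]
where $y$ is a shuffle, and $\bc,\bc'$ count the $U$-strands and $V$-strands in the blocks of $\bn$. Call $w$ \emph{good} if no $U$-strand moves left and no $V$-strand moves right. Otherwise call it \emph{bad}.

The inversions of $y_0$ are the pairs consisting of a $U$-strand and a $V$-strand from an earlier block. A good $w$ does not undo any of them. So for good $w$,
\begin{equation}\label{eq:good}
\ell(w)+\ell(y_0)=\ell(y)+\ell(w_U)+\ell(w_V),\qquad\sigma_w\bar v_1=\sigma_y(\sigma_{w_U}\bar u\otimes\sigma_{w_V}\bar v).
\end{equation}
For bad $w$, the vector $\sigma_w\bar v_1$ is either zero or given by the same formula.

Assume $\theta(\bn)\geq\theta(\bm)$. The space $e(\bc)U\otimes e(\bc')V$ vanishes unless $\bc\in P(U)^\theta$ and $\bc'\in P(V)^\theta$. In that case Lemma \ref{lem:left} shows that $\sigma_{w_U}\bar u\otimes\sigma_{w_V}\bar v=0$ for bad $w$. Therefore every bad $w\colon\bm\to\bn$ kills $\bar v_1$, and the vectors $\sigma_w\bar v_1$ with $w$ good span $e(\bn)\gr X$. By induction on $l$,
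\begin{equation}\label{eq:filt}
e(\bn)\cF_{l+\ell(y_0)}v_0=e(\bn)\cF_lv_1\qquad(l\in\ZZ),
\end{equation}
where both sides vanish for $l<0$. This proves (1). Taking $\bn=\bm$ and $l=-1$ shows that the dots kill $v_1$.

\smallskip\noindent\emph{Step 2: the graded annihilator.}
Let $\mathcal N$ be the set of $\bn\neq\bm$ with $\theta(\bn)\geq\theta(\bm)$. Let $J\subset\mathsf Ne(\bm)$ be the left ideal generated by the elements of $e(\bn)\mathsf Ne(\bm)$, for $\bn\in\mathcal N$, which kill $\bar v_1$. We claim that $J$ contains every element of $e(\bm)\mathsf Ne(\bm)$ which kills $\bar v_1$.

First let $w\colon\bm\to\bm$ be bad. Some strand moves, so strands move in both directions. Hence both vectors $\bm^\pm$ of Lemma \ref{lem:factor} differ from $\bm$. If $\theta(\bm^\pm)>\theta(\bm)$ for one of the signs, the corresponding $\sigma_{w^\pm}$ kills $\bar v_1$. Otherwise both $\bm^\pm$ lie in $\mathcal N$, and one of the $w^\pm$ is bad and so kills $\bar v_1$. In both cases $\sigma_we(\bm)\in J$.

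It remains to treat combinations of good permutations. By \eqref{eq:gr} and \eqref{eq:good} we may fix $y$, and hence $\bc$ and $\bc'$. The span of the good permutations with this $y$ is a tensor product, indexed by the pairs $(w_U,w_V)$. Its map to $\gr X$ is the tensor product of the maps $\sigma_{w_U}\mapsto\sigma_{w_U}\bar u$ and $\sigma_{w_V}\mapsto\sigma_{w_V}\bar v$.

If $\bc=\ba$, then $\bc'=\bb$. Both maps are then injective, since the block-preserving permutations give bases of $e(\ba)\gr U$ and $e(\bb)\gr V$ by the proof of Proposition \ref{prop:vertex}.

Suppose $\bc\ne\ba$, so that $\bc'\neq\bb$. The kernel is spanned by elements of two kinds:
\begin{itemize}
\item $\kappa\otimes\sigma_{w_V}$ with $\kappa\bar u=0$, where $\theta(\bc)\geq\theta(\ba)$;
\item $\sigma_{w_U}\otimes\kappa$ with $\kappa\bar v=0$, where $\theta(\bc')\geq\theta(\bb)$.
\end{itemize}
Indeed, if one of these two inequalities fails, then the other is strict and the corresponding map is zero.

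Consider the first kind. Let $y_1$ be defined as $y_0$ was, for the pair $(\bc,\bb)$. Then $w=w_2w_1$, where
\[
w_1=y_1(w_U\times1)y_0^{-1}\colon\bm\to\bc+\bb,\qquad w_2=y(1\times w_V)y_1^{-1}\colon\bc+\bb\to\bm.
\]
The length formula in \eqref{eq:good} applies to $w_1$, and to $w_2$ with $(\bc,\bb)$ in place of $(\ba,\bb)$. It gives $\ell(w)=\ell(w_2)+\ell(w_1)$. Moreover $w_2$ does not depend on $w_U$. Hence our element equals $\sigma_{w_2}\kappa_1$, where
\[
\kappa_1\in e(\bc+\bb)\mathsf Ne(\bm),\qquad\kappa_1\bar v_1=\sigma_{y_1}(\kappa\bar u\otimes\bar v)=0.
\]
Since $\bc+\bb\in\mathcal N$, it lies in $J$. The second kind factors through $\ba+\bc'$ in the same way. This proves the claim.

\smallskip\noindent\emph{Step 3: lifting.}
Let $\widetilde J\subset Re(\bm)$ be the left ideal generated by the $x_ke(\bm)$ and by the elements of $e(\bn)Re(\bm)$, for $\bn\in\mathcal N$, which kill $v_1$. By \eqref{eq:filt}, every generator of $J$ that is homogeneous of length $l$ lifts to an element of $\widetilde J\cap\cF_l$.

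Let $\xi\in e(\bm)\cF_le(\bm)$ kill $v_1$. By Step 2, $\xi\in\widetilde J+\cF_{l-1}$. Since $\widetilde J$ kills $v_1$, induction on $l$ gives $\xi\in\widetilde J$.

Now choose a nonzero $v_Z\in e(\bm)Z$ killed by the dots. As $e(\bn)Z=0$ for $\bn\in\mathcal N$, the ideal $\widetilde J$ kills $v_Z$. Thus $\xi v_1\mapsto\xi v_Z$ is a well-defined surjection $e(\bm)X\to e(\bm)Z$ of $e(\bm)Re(\bm)$-modules. Hence $Z$ is a composition factor of $X$.
\end{proof}

\section{Frobenius split rings in one variable}\label{sec:frob}

Let $p$ be an odd prime and let $\FF$ be an algebraic closure of $\FF_p$. In this section $\phi$ is the additive endomorphism of $\FF(y)$ determined by
\[
\phi(g^ph)=g\,\phi(h),\qquad\phi(1)=1,\qquad\phi(y^j)=0\quad(0<j<p).
\]
The map $g\,dy/y\mapsto\phi(g)\,dy/y$ is the Cartier operator.

\begin{proposition}\label{prop:curve}
Let $F\in\FF[y]$ have degree $d\geq1$, with $F(0)\neq0$. For $n\geq1$, let $G_n$ be a space of polynomials of degree at most $nd$. Assume that
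\[
F\in G_1,\qquad G_mG_n\subset G_{m+n},\qquad\phi(G_{pn})\subset G_n,
\]
and that $G_N\neq\FF F^N$ for some $N$ with $Nd<p$. Then there is a factorization $F=F_0F_1$, with $d_1=\deg F_1>0$, such that
\[
G_n\subset F_0^n\,\FF[y]\quad(n\geq1),\qquad y^{d_1}F_0^2\in G_2.
\]
\end{proposition}

\begin{proof}
Put $A_n=F^{-n}G_n$. These spaces increase with $n$, and their elements are regular at $0$ and $\infty$. We have $A_mA_n\subset A_{m+n}$ and $\phi(A_{pn})\subset A_n$. Let $K$ be the fraction field of $\bigcup_nA_n$. It is stable under $\phi$, because $g/h=gh^{p-1}/h^p$. It contains a nonconstant function of degree at most $Nd$, so $[\FF(y):K]<p$.

\smallskip\noindent\emph{Step 1: the field $K$.}
We claim that $K=\FF(y)^\Gamma$, where $\Gamma$ is generated by the maps $y\mapsto\zeta y$ with $\zeta^m=1$, for some $m$, and possibly one map $y\mapsto c/y$.

Write $K=\FF(u)$, and put $\partial=y\,d/dy$ and $f=\partial u\ne0$. The identity $\phi(g)^p=g-\partial^{p-1}g$ shows that $\partial^{p-1}K\subset K$. Since $\partial=f\,d/du$, we can write
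\[
\partial^{p-1}=\sum_{j=1}^{p-1}a_j(d/du)^j,\qquad a_{p-1}=f^{p-1}.
\]
Applying this operator successively to $u,u^2,\dots,u^{p-1}$ gives $a_j\in K$ for all $j$. Hence $K'=K(f)$ is a cyclic Galois extension of $K$. It is stable under $d/du$, and therefore under $\partial$.

Consider the map of curves corresponding to $K'\subset\FF(y)$. Its degree $m$ is less than $p$. Let $x\in\FF^\times$ have ramification index $e$, and let $s\in K'$ be a local coordinate at its image. Then $\partial s\in K'$ has order $e-1$ at $x$. This order is a multiple of $e$, so $e=1$. By Riemann--Hurwitz, $0$ and $\infty$ are totally ramified. Thus $K'=\FF(y^m)$.

A nontrivial automorphism of $K'/K$ multiplies $f$, and hence $dy/y=du/f$, by a constant different from $1$. It must therefore interchange $0$ and $\infty$ and multiply $dy/y$ by $-1$. This proves the claim.

The group $\Gamma$ has order less than $p$ and commutes with $\phi$. The stabilizer of each $x\in\FF^\times$ has order at most $2$.

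\smallskip\noindent\emph{Step 2: the spaces $A_n$.}
For $x\in\FF^\times$ put
\[
D_x=\sup\{-\ord_x(g)/n\mid n\geq1,\ 0\neq g\in A_n\}.
\]
Then $0\le D_x\le\ord_xF$, and $D=\sum_xD_x[x]$ is a nonzero $\Gamma$-invariant real divisor. We claim:
\begin{quote}
$(*)$ If $g\in K$ vanishes at $0$ and $\infty$, and has a pole of order at most $k_x=\lceil nD_x\rceil$ at each $x\in\FF^\times$, then $g\in A_n$.
\end{quote}

Choose $n_1$ so that $A_{n_1}$ generates $K$, and so that the divisor $D'$ of maximal pole orders of $A_{n_1}$ satisfies $nD'_x/n_1>k_x-1$ on the support of $D$. The linear system $A_{n_1}$ maps $\mathbb P^1/\Gamma$ birationally onto a projective curve. Let $E$ be the pullback to $\mathbb P^1$ of the conductor divisor of this normalization map. By Serre's theorem on the image curve, for all large $j$,
\begin{equation}\label{eq:conductor}
A_{jn_1}\supset\{h\in K\mid\dv h\geq E-jD'\}.
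\end{equation}

Let $Q=p^s$ be large. The form $g\,dy/y$ is regular at $0$ and $\infty$, so
\[
g\,\frac{dy}y=\sum_x\sum_{i=1}^{k_x}c_{x,i}\frac{dy}{(y-x)^i},\qquad\sum_xc_{x,1}=0.
\]
Define $h_0$ by
\[
h_0\,\frac{dy}y=\sum_x\sum_{i=1}^{k_x}c_{x,i}^Q\frac{dy}{(y-x)^{Q(i-1)+1}}.
\]
Then $h_0$ vanishes at $0$ and $\infty$, and $\phi^s(h_0)=g$.

Let $E^\circ$ be the part of $E$ outside the support of $D$, and fix $x_0$ in that support. By interpolation, there is a function $h_1$ congruent to $h_0$ modulo $E^\circ+[0]+[\infty]$ whose only pole is at $x_0$, of order at most $\deg E+2$. The form $h_1\,dy/y$ has at most one pole, so its residue there is zero. Since the order of this pole is at most $Q$, we get $\phi^s(h_1)=0$.

Let $h\in K$ be the average of $h_0-h_1$ over $\Gamma$. Then $\phi^s(h)=g$, and $h$ vanishes along $E^\circ$. Its poles lie in the support of $D$ and have order at most $Q(k_x-1)+\deg E+2$. By the choice of $n_1$, for large $Q$ we have $\dv h\geq E-jD'$ with $j=\lfloor Qn/n_1\rfloor$. By \eqref{eq:conductor}, $h\in A_{Qn}$. Hence $g\in A_n$, which proves $(*)$.

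\smallskip\noindent\emph{Step 3: conclusion.}
The divisor $D$ is integral. Indeed, suppose $D_x\notin\ZZ$. Then there are arbitrarily large $n$ for which $\lceil nD_x\rceil$ is even and larger than $nD_x$. For such large $n$, Riemann--Roch on $\mathbb P^1/\Gamma$ gives a function as in $(*)$ with a pole of order exactly $\lceil nD_x\rceil$ at $x$. This contradicts the definition of $D_x$.

Put $F_1=\prod_x(y-x)^{D_x}$ and $F_0=F/F_1$. The definition of $D$ gives $G_n\subset F_0^n\FF[y]$.

Finally, $g=y^{d_1}/F_1^2$ is $\Gamma$-invariant. First, $F_1\in\FF[y^m]$. Second, if $y\mapsto c/y$ belongs to $\Gamma$, then $F_1(c/y)=\gamma y^{-d_1}F_1(y)$ for a constant $\gamma$, and applying this twice gives $\gamma^2=c^{d_1}$. So $(*)$ yields $g\in A_2$, that is, $y^{d_1}F_0^2\in G_2$.
\end{proof}

\section{Real modules}

\subsection{Edges}\label{sub:edges}

\begin{theorem}\label{thm:edge}
Let $L$ be a visible simple module such that $L\circ L$ has exactly one visible composition factor. Then $\omega(\ba,\bb)>0$ for every edge of $P(L)$ with left end $\ba$ and right end $\bb$.
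\end{theorem}

\begin{proof}
Suppose that $P(L)^\theta=[\ba,\bb]$ is an edge with $\omega(\ba,\bb)\le0$. Write $\bb=\ba+d\bv$, with $d\geq1$ and $\bv$ a primitive integer vector.

Let $\mathcal S_n$ be the set of visible simple modules $X$ with $P(X)\subset nP(L)$, taken up to shift. For $X\in\mathcal S_n$, write the part of $\ch X$ lying on $[n\ba,n\bb]$ as $z^{n\ba}g_X(z^{\bv})$. Thus $g_X\in\ZZ[y]$ has degree at most $nd$. By Proposition \ref{prop:vertex}, the nonzero $g_X$ with $X\in\mathcal S_n$ have pairwise distinct orders at $0$ and pairwise distinct degrees, and their extreme coefficients are $1$.

By Proposition \ref{prop:powers}, some $\mathcal S_N$ contains a module $X$ with $g_X\ne0$ and $g_X(0)=0$. Choose an odd prime $p>Nd$ for which Proposition \ref{prop:frob} holds. Let $G_n\subset\FF[y]$ be the span of the reductions of the $g_X$ for $X\in\mathcal S_n$, and let $F$ be the reduction of $g_L$. Then $G_N\neq\FF F^N$. Multiplicativity of $\ch$ gives $G_mG_n\subset G_{m+n}$.

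Let $X\in\mathcal S_{pn}$. By Proposition \ref{prop:frob}, $\phi(\ch X)$ is an $\FF_p$-combination of characters of simple modules. It is supported in $nP(L)$. By Proposition \ref{prop:vertex}(3), only modules of $\mathcal S_n$ occur in it. As $\bv$ is primitive, restriction to the edge gives $\phi(G_{pn})\subset G_n$.

Proposition \ref{prop:curve} now gives $F=F_0F_1$ with $y^{d_1}F_0^2\in G_2$. Put $d_0=\deg F_0$. Expand $y^{d_1}F_0^2$ in terms of the nonzero $g_X$, and let $Z\in\mathcal S_2$ be a module which occurs. Since orders and degrees are distinct, $g_Z$ has order at least $d_1$ and degree at most $d_1+2d_0$. Its reduction is divisible by $F_0^2$, and $F_0(0)\ne0$. So its order is exactly $d_1$ and its degree is exactly $d_1+2d_0$.

Suppose $d_0>0$. Then $P(Z)^\theta$ is a segment with left end $2\ba+d_1\bv$, and
\[
\omega(2\ba+d_1\bv,\bv)=2\omega(\ba,\bv)\le0.
\]
Apply Proposition \ref{prop:powers} to $Z$. For large $n$ it gives $X\in\mathcal S_{2n}$ with $g_X\neq0$, whose degree exceeds its order by less than $2nd_0$. This is impossible, because the reduction of $g_X$ is nonzero and divisible by $F_0^{2n}$.

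Hence $d_0=0$ and $g_Z=y^d$. In other words, $P(Z)^\theta=\{\ba+\bb\}$. By Proposition \ref{prop:mid}(2), $Z$ is a composition factor of $L\circ L$. Another composition factor has exponent $2\ba$. This contradicts the hypothesis.
\end{proof}

\begin{corollary}\label{cor:cone}
For $L$ as in Theorem \ref{thm:edge} and $\bx\in P(L)$, we have
\[
\omega(\bx,\ba_L)<0\ \text{ if }\bx\neq\ba_L,\qquad\omega(\bx,\bb_L)>0\ \text{ if }\bx\neq\bb_L.
\]
\end{corollary}

\begin{proof}
The vertex $\ba_L$ is the left end of every edge containing it. The vector $\bx-\ba_L$ is a nonnegative combination of the vectors along these edges. This gives the first inequality, and the second is symmetric.
\end{proof}

\subsection{Localization}
From now on $\bi$ is a reduced expression of an element $w$ of the Weyl group. Identify the simple modules with the crystal $B(\infty)$ as in \cite{LV}. The modules in the Demazure crystal
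\[
B_w(\infty)=\{\tilde f_{i_1}^{m_1}\cdots\tilde f_{i_r}^{m_r}\mathbf 1\}
\]
are visible. They are all the visible simple modules. Indeed, by Proposition \ref{prop:vertex}(3), the number of visible simple modules of a given weight is the dimension of the span of the $f_{i_1}^{(m_1)}\cdots f_{i_r}^{(m_r)}$ in that weight. By \cite{Kas}, this is the number of elements of $B_w(\infty)$ of that weight.

The sets $B_w(\infty)$ increase along the Bruhat order and exhaust $B(\infty)$. Given finitely many weights, we may therefore choose $\bi$ so that all simple modules of these weights are visible.

For a dominant weight $\Lambda$, let $C_\Lambda=M(w\Lambda,\Lambda)$ be the determinantial module. It is simple, and $C_\Lambda\circ C_{\Lambda'}\simeq C_{\Lambda+\Lambda'}$ up to shift. Its character $\ch C_\Lambda$ is a monomial. This is because exactly one of the vectors $f_{i_1}^{(m_1)}\cdots f_{i_r}^{(m_r)}v_\Lambda$ is nonzero of weight $w\Lambda$, and it is the extremal vector. In the next statement we ignore shifts.

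\begin{theorem}[{\cite[Sections 2 and 5]{KKOP21}, \cite[Section 3]{KKOP23}}]\label{thm:loc}
There are an abelian rigid monoidal category $\tC$ and an exact monoidal functor $\Phi$ from $R$-modules to $\tC$ with the following properties.
\begin{enumerate}
\item Each $\Phi(C_\Lambda)$ is invertible and commutes with all objects. Every object has the form $\Phi(X)\otimes\Phi(C_\Lambda)^{-1}$.
\item Every morphism $\Phi(X)\to\Phi(Y)$ is induced by a homomorphism $C_\Lambda\circ X\to Y\circ C_\Lambda$ for some $\Lambda$.
\item For a simple module $X$, the object $\Phi(X)$ is simple if $X\in B_w(\infty)$, and is zero otherwise.
\end{enumerate}
\end{theorem}

Suppose that $\Phi(X)\simeq\Phi(Y)$ for visible simple modules $X,Y$. By (2), some products $C_\Lambda\circ X$ and $Y\circ C_\Lambda$ have the same unique visible factor, so $\ch X=\ch Y$. It follows that $\ch$ extends to an additive and multiplicative function on $\tC$, with values in $\ZZ_{\geq0}[z_1^{\pm1},\dots,z_r^{\pm1}]$. It is nonzero on nonzero objects. We write $\ini_\theta X$ for the part of $\ch X$ on the face $P(X)^\theta$.

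Let $X^\vee$ be the dual of $X$ with evaluation $X\otimes X^\vee\to\mathbf1$. Thus
\begin{equation}\label{eq:adj}
\Hom(X\otimes Y,Z)\simeq\Hom(Y,X^\vee\otimes Z),\qquad\Hom(Z,Y\otimes X)\simeq\Hom(Z\otimes X^\vee,Y).
\end{equation}

\subsection{Heads and socles}\label{sub:heads}
Let $L$ be a visible real simple module. We also write $L$ for $\Phi(L)$. Put $\ba=\ba_L$ and $\theta=\omega(\,\cdot\,,\ba)$. For a nonzero object $X$, let $h(X)\in\ZZ$ be the maximum of $\theta$ on $P(X)$.

\begin{lemma}\label{lem:dual}
We have $\ini_\theta L=z^{\ba}$ and $\ini_\theta L^\vee=z^{-\ba}$. In particular $h(L)=h(L^\vee)=0$.
\end{lemma}

\begin{proof}
The first equality follows from Corollary \ref{cor:cone}. For the second, write $L^\vee\otimes\Phi(C)\simeq\Phi(V)$, where $C$ is one of the $C_\Lambda$ and $V$ is a visible simple module. Let $\ch C=z^{\bc}$.

By Theorem \ref{thm:loc}(2), the evaluation map gives a surjection $C'\circ L\circ V\to C\circ C'$ for another determinantial module $C'$, say with $\ch C'=z^{\bc'}$. Hence $C\circ C'$ is a quotient of $U\circ V$ for some composition factor $U$ of $C'\circ L$. This $U$ must be the unique visible factor, so $\ba_U=\bc'+\ba$. Proposition \ref{prop:mid}(1), for the zero linear form, shows that $\ba_U+\bb_V$ is an exponent of $C\circ C'$. Therefore $\bb_V=\bc-\ba$.

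Since $L\otimes L$ is simple, so is $L^\vee\otimes L^\vee$. Hence $V\circ V$ has exactly one visible composition factor, and Corollary \ref{cor:cone} applies to $V$:
\[
\omega(\bx-\bb_V,\bc-\ba)>0\qquad(\bx\in P(V),\ \bx\neq\bb_V).
\]
By Corollary \ref{cor:degree} applied to $C\circ V$, we have $\omega(\bx-\bb_V,\bc)=0$. Thus $\theta(\bx)<\theta(\bb_V)$, and $\ini_\theta V=z^{\bc-\ba}$.
\end{proof}

\begin{proposition}\label{prop:head}
Let $Y$ be a simple object of $\tC$. Let $Z$ be a simple quotient of $L\otimes Y$ or a simple subobject of $Y\otimes L$. Then $\ini_\theta Z=z^{\ba}\ini_\theta Y$. Consequently $h(Z)=h(Y)$, and all other composition factors of that product have $h<h(Y)$.
\end{proposition}

\begin{proof}
We have $\ch Z\le\ch L\,\ch Y$. By \eqref{eq:adj}, $Y$ is a subobject of $L^\vee\otimes Z$ or a quotient of $Z\otimes L^\vee$. So $\ch Y\le\ch L^\vee\,\ch Z$. By Lemma \ref{lem:dual}, these two inequalities give $h(Z)=h(Y)$ and
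\[
\ini_\theta Z\le z^{\ba}\ini_\theta Y\le\ini_\theta Z.
\]
Thus $Z$ accounts for the whole $\theta$-face of the product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\beta$ and $\gamma$ be the weights of $L$ and $Y$, and take both modules self-dual. Choose $\bi$ so that all simple modules of weights $\beta$, $\gamma$, $\beta+\gamma$ and $2\beta+\gamma$ are visible.

By Proposition \ref{prop:head}, $L\circ Y$ has a simple head $Z$, which occurs with multiplicity one. By duality, $Z$ is the socle of $Y\circ L$. The image of a nonzero homomorphism $L\circ Y\to Y\circ L$ has $Z$ as both its head and its socle, so it equals $Z$. Hence the space of such homomorphisms is one-dimensional. Reversing the strands gives the remaining assertions of (2).

For (1), apply (2) inductively with $Y=L^{\circ(n-1)}$. The head and the socle of $L^{\circ n}$ are the same factor of multiplicity one. So $L^{\circ n}$ is simple.

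For (3), let $\bv$ be a vertex of $P(Y)^\theta$. Then $\ba+\bv$ is a vertex of $P(Z)$. By \eqref{eq:shuffle}, it occurs in degree $\lambda(\ba,\bv)$ in $L\circ Y$ and in degree $\lambda(\bv,\ba)$ in $Y\circ L$. Therefore
\begin{equation}\label{eq:Lambda}
\Lambda(L,Y)=\lambda(\bv,\ba)-\lambda(\ba,\bv)=\max_{\bx\in P(Y)}\omega(\bx,\ba_L)=h(Y).
\end{equation}
The same formula holds with $Y$ replaced by any composition factor of $L\circ Y$. So (3) follows from Proposition \ref{prop:head}.
\end{proof}

\subsection{Independence of the parameters}\label{sub:indep}

\begin{proposition}\label{prop:nested}
Let $L$ be a visible real simple module. If $X$ is a visible simple module with $P(X)\subset P(L)$, then $X\simeq L$ up to shift.
\end{proposition}

\begin{proof}
Keep the notation of Subsection \ref{sub:heads}. Put $X_0=\Phi(X)$, and let $X_{n+1}$ be a simple quotient of $X_n\otimes L$. Then $h(X_{n+1})\le h(X_n)$. By Proposition \ref{prop:head}, the socle of $X_n\otimes L$ is its only factor with $h=h(X_n)$. So the inequality is strict unless $X_n\otimes L$ is simple.

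On the other hand, $X_n$ is a quotient of $X_0\otimes L^{\otimes n}$. By \eqref{eq:adj}, the simple object $L^{\otimes n}$ embeds in $X_0^\vee\otimes X_n$. Hence $h(X_n)\geq-h(X_0^\vee)$ for all $n$. It follows that $X_n\otimes L$ is simple for some $n$.

Write $X_n=\Phi(X')$, where $X'$ is a visible composition factor of $X\circ L^{\circ n}$. Then
\[
P(X')\subset P(X)+nP(L)\subset(n+1)P(L).
\]
By Corollary \ref{cor:degree}, $\omega(\ba_{X'},\ba_L)=\omega(\bb_{X'},\bb_L)$. By Corollary \ref{cor:cone}, the left side is at most $0$ and the right side is at least $0$. Both therefore vanish, which forces $\ba_{X'}=(n+1)\ba_L$. Thus $\ba_L\in P(X)$, and so $\ba_X=\ba_L$. Proposition \ref{prop:vertex}(2) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indep}]
Let $R'$ be another quiver Hecke algebra with the same Cartan datum, over any field. Let $L$ be a self-dual real simple $R$-module of weight $\beta$. Choose $\bi$ so that all simple modules of weights $\beta$ and $2\beta$, over both algebras, are visible.

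The polynomial $\sum_{\bm}X(\bm)z^{\bm}$ is obtained from $\chi(X)$ by pairing with the monomials $f_{i_1}^{(m_1)}\cdots f_{i_r}^{(m_r)}$. This map does not depend on the algebra. By Proposition \ref{prop:vertex}(3), it is injective in weights $\beta$ and $2\beta$.

For $n=1,2$, let $W_n$ be the space of elements of $U_q^-(\mathfrak g)_{-n\beta}$ whose image is supported in $nP(L)$. By Proposition \ref{prop:vertex}(3), the characters of the simple $R$-modules with polytope contained in $nP(L)$ form a basis of $W_n$. The same is true for $R'$. The modules $L$ and $L\circ L$ are real by Theorem \ref{thm:main}, so Proposition \ref{prop:nested} gives $\dim W_1=\dim W_2=1$.

Hence there is a self-dual simple $R'$-module $L'$ with $\chi(L')$ proportional to $\chi(L)$. Comparing coefficients at a vertex gives $\chi(L')=\chi(L)$. Since $\dim W_2=1$, all composition factors of $L'\circ L'$ are isomorphic up to shift. The coefficient of a vertex in its character is $1$, so $L'\circ L'$ is simple. This proves the first assertion.

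If the Cartan matrix is symmetric, take $R'$ over $\mathbb C$ with the geometric parameters $Q_{i,j}=\pm(u-v)^{-a_{i,j}}$ for $i\ne j$. Its self-dual simple modules give the dual canonical basis \cite{VV,Rou12}, and the second assertion follows.
\end{proof}

\end{document}
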